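# A short proof that every large integer is a sum of two prime-avoiding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the distance from $n$ to the nearest prime. We give a short elementary proof that every large integer $N$ is a sum $n_1+n_2$ with $f(n_1),f(n_2)>10^{-4}\log N\log\log N$. This contains the theorem of Gabdullin and Radomskii. The proof uses a tapered version of the sieve weight from OpenAI's work on long gaps between primes. It needs no covering theorem, no concentration or tail estimate, and no asymptotic evaluation of a sieve sum.

## 1. Introduction

Put $f(n)=\min_p|n-p|$. Throughout, $p$ denotes a prime and logarithms are natural.

**Theorem 1.** *Every sufficiently large integer $N$ can be written as $N=n_1+n_2$ with positive integers $n_1,n_2$ such that*
$$f(n_i)>10^{-4}\log N\log\log N\qquad(i=1,2).$$
*In particular, for each fixed $\delta<1$ and all large $N$, one can have $f(n_i)\ge\log N(\log\log N)^\delta$.*

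### Previous results

Radomskii [6] and, independently, Gabdullin proved the last assertion for those $\delta\in(0,1/2)$ with $12\cdot10^{2\delta}<\log(1/(2\delta))$. This allows $\delta=1/325565$; see their joint paper [2]. They use the method of Ford, Konyagin, Maynard, Pomerance and Tao [1], which combines correlation estimates for a random sieve with a hypergraph covering theorem.

In 2026, OpenAI [5, Proposition 1.2] introduced a sieve weight that makes many shifts of an integer composite simultaneously. Radomskii extended that result to very large shifts ([7, Lemma 3.1], [8, Lemma 3.1]) and to polynomial values [9]. His large-shift lemma, with the preliminary sieving used in [8], yields Theorem 1 with an unspecified constant in place of $10^{-4}$. This is the simplest earlier route that I know, and I do not claim the order $\log N\log\log N$ as new.

### What is new

The contribution is a simpler proof. From [5], as presented in [7, 8], I take the coefficients $a(d)$ and the almost orthogonal functions $\Psi_{\mathbf d}$ below, with minor changes. From [7, 8] I take the preliminary sieving and the idea of discarding primes that divide a difference of two shifts. Three changes remove most of the estimates in those proofs.

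1. **A taper replaces the sharp cutoff.** The earlier weight is cut off sharply, which destroys its key cancellation for terms near the cutoff. Those terms must then be shown to be negligible, using divisor sums twisted by a small power of $d$ (Rankin's trick). We insert the factor $\max(\log(R/q),0)$, familiar from Selberg's sieve. The cancellation then survives for *every* term. The only moment needed is a first moment, and it comes from an identity.

2. **The total mass is never estimated.** Both sides of the final inequality are compared with one finite sum $M$, which cancels.

3. **One inequality replaces the divisor-sum estimates.** All unwanted primes are put into one modulus $m$, and we need only the lower bound (3) below. The two-sided divisor-sum estimates, the twisted Euler products and the separate accounting for discarded primes in [8, Lemmas 3.2–3.4] are not needed.

No result from the papers above is used. The only facts about primes that we quote are the textbook bounds
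$$\prod_{p\le x}p\le4^x,\qquad \prod_{p\le x}\Big(1-\frac1p\Big)\le\frac1{\log x},\qquad \frac m{\varphi(m)}\le2\log\log m, \tag{1}$$
valid for large $x$ and $m$. The first and third follow from [3, Theorems 415 and 328]. The second holds because $\prod_{p\le x}(1-1/p)^{-1}\ge\sum_{n\le x}1/n$.

## 2. Reduction to a statement about translates

From now on $N$ is sufficiently large, and
$$x=\tfrac1{10}\log N,\qquad R=e^x=N^{1/10},\qquad D=\exp(x^{1/3}).$$

**Theorem 2.** *Let $H\subset[-2N,2N]$ be a set of at most $\frac1{200}x\log x$ integers. Then there is an integer $n\in[N/3,2N/3]$ such that every $n+h$, $h\in H$, is divisible by a prime $p\le D$.*

*Proof of Theorem 1.* Let $y=10^{-4}\log N\log\log N=10^{-3}x\log(10x)$. Let $H$ consist of the integers $j$ and $j-N$ with $|j|\le y$. Then $\#H\le4y+2\le\frac1{200}x\log x$, so we may take $n$ from Theorem 2.

For $|j|\le y$, each of $n+j$ and $N-n-j$ has a prime factor at most $D$ and is at least $N/3-y>D$. All these numbers are therefore composite. Hence $f(n)>y$ and $f(N-n)>y$. ∎

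## 3. Proof of Theorem 2

After sieving by small primes, $k$ shifts $h_1,\dots,h_k$ will remain. We shall construct functions $W,W_1,\dots,W_k$ such that $W(n)=W_i(n)$ whenever $n+h_i$ has no prime factor up to $D$. We then show that $W^2$ is larger on average than $\sum_iW_i^2$.

### Step 1. Small primes

Let $Q=\prod_{p\le x}p$. By (1), the number of $h\in H$ with $(b+h,Q)=1$ is at most $\#H/\log x$ on average over $b \bmod Q$. So we can fix $b$ for which these elements are $h_1,\dots,h_k$, with
$$k\le x/200.$$

Let $I$ be the set of integers $n\in[N/3,2N/3]$ with $n\equiv b\pmod Q$, and write $\mathbb E$ for the average over $n\in I$. By (1), $\#I\ge R^7$.

If $n\in I$ and $h\in H\setminus\{h_1,\dots,h_k\}$, then $n+h$ has a prime factor at most $x\le D$. It remains to treat $h_1,\dots,h_k$, and we may assume $k\ge1$.

### Step 2. The coefficients

Put
$$m=\lfloor x^3\rfloor!\prod_{i<j}|h_i-h_j|.$$
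Then $\log m\le x^4$, so $m/\varphi(m)\le8\log x$ by (1). If $p\nmid m$, then $p>x^3$ and the $h_i$ are distinct modulo $p$. A positive integer $q\le R$ has at most $x$ such prime factors, so
$$\sum_{p\mid q}\frac1p\le\frac1{x^2}\qquad\text{if } q\le R\text{ and }(q,m)=1. \tag{2}$$

Let $\mathcal D$ be the set of squarefree positive integers $d\le D$ coprime to $m$. We claim that
$$B:=\sum_{d\in\mathcal D,\ d>1}\frac1{d\log d}\ \ge\ \frac1{50}. \tag{3}$$
Indeed, each integer $\ell\in(x,D]$ can be written as $rs^2d$, where $d\in\mathcal D$ and every prime factor of $r$ divides $m$. We have $\sum 1/r=m/\varphi(m)$, $\sum1/s^2<2$ and $\log\ell\ge\max(\log x,\log d)$. Therefore
$$\sum_{x<\ell\le D}\frac1{\ell\log\ell}\le16\log x\,\Big(\frac1{\log x}+B\Big).$$
The left side is $\log\log D-\log\log x+o(1)=(\frac13+o(1))\log x$. So $B\ge\frac1{48}-o(1)$, which proves (3).

Define $a(1)=1$, and $a(d)=-1/(Bd\log d)$ for $d\in\mathcal D$ with $d>1$. The definition of $B$ gives
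$$\sum_{d\in\mathcal D}a(d)=0,\qquad\sum_{d\in\mathcal D}|a(d)|=2,\qquad\sum_{d\in\mathcal D}a(d)^2\,d\log d=\frac1B\le50. \tag{4}$$
If $pd\in\mathcal D$, then $d\in\mathcal D$ and $|a(pd)|\le|a(d)|/p$. (For $d=1$ this holds because $B\log p\ge1$.) Hence, for every prime $p$,
$$\sum_{d\in\mathcal D,\ p\mid d}|a(d)|\le\frac2p. \tag{5}$$

### Step 3. Almost orthogonal functions

For $p\nmid m$ and $1\le i\le k$, put
$$\psi_{p,i}(n)=1-p\,\mathbf 1_{p\mid n+h_i}.$$
As $n$ runs over the residues modulo $p$, the function $\psi_{p,i}$ has mean $0$. Since the $h_i$ are distinct modulo $p$, the product $\psi_{p,i}\psi_{p,j}$ has mean $p\mathbf 1_{i=j}-1$.

Let $\mathcal T$ be the set of tuples $\mathbf d=(d_1,\dots,d_k)$ of pairwise coprime elements of $\mathcal D$. For $\mathbf d\in\mathcal T$, write
$$\langle\mathbf d\rangle=d_1\cdots d_k,\qquad \Psi_{\mathbf d}(n)=\prod_{i=1}^k\prod_{p\mid d_i}\psi_{p,i}(n).$$

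**Lemma.** *If $u:\mathcal T\to\mathbb R$ vanishes whenever $\langle\mathbf d\rangle>R$, then*
$$\frac12\sum_{\mathbf d}u(\mathbf d)^2\langle\mathbf d\rangle\ \le\ \mathbb E\Big(\sum_{\mathbf d}u(\mathbf d)\Psi_{\mathbf d}\Big)^2\ \le\ 2\sum_{\mathbf d}u(\mathbf d)^2\langle\mathbf d\rangle .$$

*Proof.* Consider only tuples with product at most $R$. A tuple with product $q$ is determined by assigning each prime factor of $q$ to one of $k$ coordinates. These primes exceed $k$, so there are at most $q$ such tuples. Thus there are at most $R^2$ tuples in all.

Let $G(\mathbf d,\mathbf e)$ be the mean of $\Psi_{\mathbf d}\Psi_{\mathbf e}$ over a full period. This function is at most $R^2$ in absolute value. It has the period $\langle\mathbf d\rangle\langle\mathbf e\rangle\le R^2$, which is coprime to $Q$. Splitting the progression $I$ into full periods and a remainder gives
$$|\mathbb E\,\Psi_{\mathbf d}\Psi_{\mathbf e}-G(\mathbf d,\mathbf e)|\le2R^4/\#I\le2R^{-3}.$$
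So the mean square in the lemma differs from $\sum_{\mathbf d,\mathbf e} G(\mathbf d,\mathbf e)u(\mathbf d)u(\mathbf e)$ by at most
$$2R^{-3}\Big(\sum_{\mathbf d}|u(\mathbf d)|\Big)^2\le\frac2R\sum_{\mathbf d}u(\mathbf d)^2.$$

By the Chinese remainder theorem, $G(\mathbf d,\mathbf e)$ is a product of means modulo primes. It therefore vanishes unless $\langle\mathbf d\rangle=\langle\mathbf e\rangle$. The block of $G$ formed by the tuples with product $q$ is a principal submatrix of the tensor product, over $p\mid q$, of the $k\times k$ matrices $(p\mathbf 1_{i=j}-1)_{i,j}$.

The eigenvalues of such a factor belong to $\{p,p-k\}$. Hence the eigenvalues of the block lie between $q\prod_{p\mid q}(1-k/p)$ and $q$. By (2), the lower bound is at least $q(1-1/x)$. The lemma follows. ∎

### Step 4. The tapered weight

Put $g(q)=\max(x-\log q,\,0)$, which vanishes for $q>R$. For positive integers $e$ and $q$,
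$$0\le g(q)\le x,\qquad g(q)^2\ge x^2-2x\log q,\qquad|g(eq)-g(q)|\le\log e. \tag{6}$$
For $\mathbf d\in\mathcal T$, let $a(\mathbf d)=a(d_1)\cdots a(d_k)$ and $w(\mathbf d)=a(\mathbf d)^2\langle\mathbf d\rangle$. Define
$$W(n)=\sum_{\mathbf d\in\mathcal T}a(\mathbf d)\,g(\langle\mathbf d\rangle)\,\Psi_{\mathbf d}(n),\qquad M=\sum_{\mathbf d\in\mathcal T}w(\mathbf d)>0.$$

**The function $W$ is large on average.** Fix $i$. Dropping the condition that $d_i$ is coprime to the other coordinates, and using (4), we get
$$\sum_{\mathbf d\in\mathcal T}w(\mathbf d)\log d_i\le\Big(\sum_{\mathbf d\in\mathcal T,\ d_i=1}w(\mathbf d)\Big)\sum_{e\in\mathcal D}a(e)^2e\log e\le50M.$$
Summing over $i$ gives $\sum_{\mathbf d} w(\mathbf d)\log\langle\mathbf d\rangle\le50kM\le xM/4$. By the Lemma and (6),
$$\mathbb E\,W^2\ \ge\ \frac12\sum_{\mathbf d\in\mathcal T}w(\mathbf d)\big(x^2-2x\log\langle\mathbf d\rangle\big)\ \ge\ \frac{x^2M}4. \tag{7}$$

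**The functions $W_i$ are small on average.** Suppose that $n+h_i$ has no prime factor up to $D$. Then $\psi_{p,i}(n)=1$ for all $p\mid d_i$, so $\Psi_{\mathbf d}(n)$ does not depend on $d_i$. Summing over $d_i$ first shows that $W(n)=W_i(n)$, where
$$W_i=\sum_{\mathbf d\in\mathcal T,\ d_i=1}a(\mathbf d)\,\gamma(\langle\mathbf d\rangle)\,\Psi_{\mathbf d},\qquad \gamma(q)=\sum_{e\in\mathcal D,\ (e,q)=1}a(e)\,g(eq).$$

We have $\gamma(q)=0$ for $q>R$. Now let $q\le R$ be coprime to $m$. Since $\sum_e a(e)=0$,
$$\gamma(q)=\sum_{e\in\mathcal D}a(e)\big(g(eq)-g(q)\big)-\sum_{e\in\mathcal D,\ (e,q)>1}a(e)\,g(eq).$$
By (4), (5), (6) and (2),
$$|\gamma(q)|\le2\log D+x\sum_{p\mid q}\frac2p\le3x^{1/3}.$$
The Lemma therefore gives
$$\mathbb E\,W_i^2\le18x^{2/3}M. \tag{8}$$

**Conclusion.** By (7), (8) and $k\le x/200$,
$$\mathbb E\Big(W^2-\sum_{i=1}^kW_i^2\Big)\ge\Big(\frac{x^2}4-x^{5/3}\Big)M>0.$$
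So some $n\in I$ satisfies $W(n)\ne W_i(n)$ for every $i$. For this $n$, every $n+h_i$ has a prime factor at most $D$. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** Squares of divisor sums indexed by tuples of bounded product go back to the Maynard–Tao sieve [4], where they are used to make primes more likely. The idea of [5] is that the condition $\sum a(d)=0$ makes such a weight avoid primes instead.
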